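\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\title{Exporting twisted spectral triples along Morita equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{asn}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\ds}{{\slash\!\!\!\partial}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
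\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
We determine the Morita equivalences along which a twisted spectral triple can be exported, with or without a real structure. For an arbitrary triple we give a necessary and sufficient condition on a lift of the twist to the module, and we show that exporting is an equivalence relation. We then decide when such a lift exists. A twist that is bounded, or that grows exponentially on a $C^*$-algebra without compact operators, is the product of an involutive $*$-automorphism $\beta$ and the analytic continuation of a flow. After a canonical completion of the algebra, the triple can be exported along a module if and only if the associated Hilbert module is $\beta$-equivariant; a projective version holds for real triples. In particular the Lipschitz regular triples of this class, which include type III examples, can be exported along every Morita equivalence. Examples show that the mere existence of a lift is not enough, and that the growth condition cannot be dropped.
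\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\parskip=1ex

\section{Introduction}

In noncommutative geometry, gauge fields come from Morita equivalence. A spectral triple $(\A,\HH,D)$ and a hermitian finite projective module $\E$ with a connection determine a spectral triple over $\B=\End_\A(\E)$. For $\E=\A$, and in the presence of a real structure $J$, the new Dirac operator is the fluctuation $D+\omega+\epsilon'J\omega J^{-1}$ \cite{C96}. Every module can be used in this construction.

In a twisted spectral triple \cite{CM} the bounded quantities are the operators
\begin{equation}
[D,a]_\rho=Da-\rho(a)D,
\end{equation}
where $\rho$ is an automorphism of $\A$. Twists occur for type III algebras, for conformal changes of the metric, and in models of particle physics \cite{LM1}. To export such a triple one has to export $\rho$ as well, and the following is known.
\begin{itemize}
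\item Landi and Martinetti \cite{LM2} obtained the twisted fluctuations from the self-Morita equivalence $\E=\A$. For other modules they define a covariant operator under the assumption that $\rho$ lifts to $\E$, which holds if $\E=p\A^n$ with $\rho(p)=p$.
\item Martinetti and Zanchettin \cite{MZ} treated fluctuations without the first-order condition. They also exported the triple along modules $p\A^n$ such that $p\rho(p)p=p$ and either $\rho(p)=p$ or $[D,p]_\rho=0$.
\item Ponge and Wang \cite{PW1,PW2} coupled $D$ to an arbitrary module, getting an operator between two different Hilbert spaces. They introduced $\sigma$-Hermitian structures in order to define its self-adjointness and its eigenvalues. These structures exist when the algebra is stable under holomorphic functional calculus and the twist is the square of a regular automorphism (see also \cite{PW3}).
\end{itemize}
All these conditions are sufficient ones, and three questions remain.
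\begin{itemize}
\item Which lifts of $\rho$ give a twisted spectral triple over $\B$, and which give a real one?
\item Which modules have such a lift? Is it all of them, as for $\rho=\id$?
\item Is the resulting relation between twisted spectral triples an equivalence relation?
\end{itemize}

We answer the first and third questions in \S\ref{sec:export}, for all twisted spectral triples. A lift $\Sigma$ has an adjoint $\Sigma^\dagger$, hence a \emph{defect} $z=\Sigma^\dagger\Sigma^{-1}\in\B$. Leaving aside a correction by compact operators, which we make explicit, $\Sigma$ gives a twisted spectral triple exactly when $z=1$ (Proposition~\ref{prop:right}). It gives a real one exactly when $z$ is central and $zJzJ^{-1}=1$ (Proposition~\ref{prop:real}). The first-order condition is not needed, and is preserved when it holds. Exporting is an equivalence relation, provided that bounded perturbations are allowed (Proposition~\ref{prop:equiv}).

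The second question is the subject of \S\ref{sec:polar} and \S\ref{sec:exist}. Let $A$ be the norm closure of $\A$. Suppose that $\rho$ is bounded, or that $A$ contains no non-zero compact operator and $\|\rho^j(a)\|$ grows at most exponentially in $|j|$. We show in Proposition~\ref{prop:polar} that
\begin{equation}\label{eq:polar}
\rho=\beta\circ\alpha_{-i},
\end{equation}
where $\alpha$ is a flow on $A$ and $\beta$ is an involutive $*$-automorphism. The main result is Proposition~\ref{prop:main}. It says that, once $\A$ has been completed, \emph{the triple can be exported along $\E$ if and only if the Hilbert $A$-module obtained from $\E$ is $\beta$-equivariant}. For real triples the criterion is equivariance up to an admissible central element. The flow thus creates no obstruction. In the second of the two cases above, $\beta$ is trivial exactly when the phase of $D$ commutes with $\A$ up to compact operators. The completed triple is then exported to every unital $C^*$-algebra Morita equivalent to $A$ (Corollary~\ref{cor:all}).

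The examples of \S\ref{sec:ex} mark the limits of these statements. On the two-torus there is a module that has a lift and gives no export, real or not. On the two-sphere there is one that gives an export and lies outside the scope of \cite{LM2,MZ}. The last example shows that Corollary~\ref{cor:all} is false without the growth condition. For twists without a decomposition \eqref{eq:polar} we only have the algebraic criteria of \S\ref{sec:export}.

Several tools are borrowed. Lifts with $z=1$ are essentially the $\sigma$-Hermitian structures of \cite{PW2}. Our operators are written in the manner of the inner perturbations of \cite{CCS,MZ} and of Kaad's modular lift \cite{K1}, and are characterised by a twisted form of the connection condition of \cite{Ku}. For bounded twists, \eqref{eq:polar} is Okayasu's polar decomposition \cite{O}, which is applied in \cite{M26} to twists that extend to all bounded operators. With $\beta=\id$, it appears as a hypothesis in \cite{CM}. The appendix contains an Oka principle in the spirit of Bost \cite{Bo} and Kishimoto \cite{Ki}.

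\section{Twisted spectral triples and hermitian modules}\label{sec:prelim}

This section fixes the conventions. We write $X\equiv Y$ when $X-Y$ is bounded.

An automorphism $\theta$ of a $*$-algebra is \emph{regular} if $\theta(a^*)=\theta^{-1}(a)^*$. A \emph{twisted spectral triple} $(\A,\HH,D;\rho)$ consists of a unital $*$-algebra $\A$ of bounded operators on $\HH$, a regular automorphism $\rho$, and a self-adjoint operator $D$ with compact resolvent. Each $a\in\A$ must preserve $\Dom D$, and $\delta(a):=[D,a]_\rho$ must be bounded. Then
\begin{equation}\label{eq:delta}
\delta(ab)=\delta(a)b+\rho(a)\delta(b),\qquad \delta(a)^*=-\delta(\rho(a)^*).
\end{equation}
A grading is a self-adjoint unitary $\Gamma$ that commutes with $\A$ and anticommutes with $D$. The triple is \emph{real} if there is an antiunitary $J$ with
\begin{equation}
J^2=\epsilon,\qquad JD=\epsilon'DJ,\qquad J\Gamma=\epsilon''\Gamma J,\qquad [a,\hat b]=0\quad(a,b\in\A),
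\end{equation}
where $\hat b:=JbJ^{-1}$ and $\epsilon,\epsilon',\epsilon''$ are signs. We do not include in this definition the twisted \emph{first-order condition} of \cite{LM1},
\begin{equation}\label{eq:first}
\delta(a)\,\hat b=\widehat{\rho(b)}\,\delta(a).
\end{equation}

A right $\A$-module $\E$ is \emph{hermitian} if it has a positive $\A$-valued inner product and finitely many elements $x_j,y_j$ such that $\xi=\sum_jx_j\ip{y_j}{\xi}$ for all $\xi$. This is the same as being finite projective and self-dual. The module is \emph{full} if the inner products span $\A$. In that case $\B=\End_\A(\E)$ is Morita equivalent to $\A$, and we identify the two centres by $z\xi=\xi z$.

We regard $\xi\in\E$ as the bounded operator $\psi\mapsto\xi\otimes\psi$ from $\HH$ to $\HH_R:=\E\otimes_\A\HH$. With this convention
\begin{equation}\label{eq:frame}
\ip\eta\xi=\eta^*\xi,\qquad \B=\operatorname{span}\E\E^*,\qquad \sum\nolimits_jx_jy_j^*=\sum\nolimits_jy_jx_j^*=1 .
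\end{equation}

\section{Export by Morita equivalence}\label{sec:export}

In this section $(\A,\HH,D;\rho)$ is any twisted spectral triple and $\E$ is a full hermitian module. We attach a defect to each lift of $\rho$ (\S\ref{sec:lifts}). It decides whether the triple can be exported by the right module (\S\ref{sec:right}) and by the bimodule (\S\ref{sec:real}). Exports are inverted and composed in \S\ref{sec:comp}.

\subsection{Lifts and their defect}\label{sec:lifts}

Let $\theta$ be a regular automorphism. A linear map $\Sigma:\E\to\E$ is \emph{$\theta$-linear} if $\Sigma(\xi a)=\Sigma(\xi)\theta(a)$. The formula $\Sigma^\dagger\eta=\sum_jy_j\,\theta\ip{\Sigma x_j}{\eta}$ defines a $\theta$-linear map, which is characterised by
\begin{equation}\label{eq:adj}
\ip{\eta}{\Sigma\xi}=\theta\big(\ip{\Sigma^\dagger\eta}{\xi}\big).
\end{equation}
It follows that $\Sigma^{\dagger\dagger}=\Sigma$, that $b^\dagger=b^*$ for $b\in\B$, and that $(\Sigma_1\Sigma_2)^\dagger=\Sigma_2^\dagger\Sigma_1^\dagger$ when the two automorphisms commute. In particular $\Sigma^\dagger$ is bijective whenever $\Sigma$ is.

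\begin{dfn}
A \emph{lift} is a bijective $\rho$-linear map $\Sigma:\E\to\E$. Its \emph{defect} is the invertible element $z=\Sigma^\dagger\Sigma^{-1}$ of $\B$. The lift is \emph{hermitian} if $z=1$.
\end{dfn}

A lift induces the automorphism $\sigma(b)=\Sigma b\Sigma^{-1}$ of $\B$.

\begin{lem}\label{lem:reg}
The automorphism $\sigma$ is regular if and only if $z$ is central. In that case $z\rho(z^*)=1$.
\end{lem}
\begin{proof}
We have $\sigma(b)^*=(\Sigma^\dagger)^{-1}b^*\Sigma^\dagger=\sigma^{-1}(z^{-1}b^*z)$, which proves the first claim. For central $z$, the adjoint of $\Sigma^\dagger=z\Sigma$ reads $\Sigma=z\Sigma z^*=z\rho(z^*)\Sigma$.
\end{proof}

\subsection{Export by a right module}\label{sec:right}

Let $\mathcal D_R\subset\HH_R$ be the span of the vectors $\xi\otimes\psi$ with $\psi\in\Dom D$. An operator $X$ with domain $\mathcal D_R$ is \emph{covariant} for a $\rho$-linear map $\Sigma$ if
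\begin{equation}\label{eq:cov}
X\xi\equiv\Sigma(\xi)D\qquad\forall\xi\in\E .
\end{equation}
The operators $(\Sigma\otimes1)(1\otimes D+\nabla)$ that are attached to a connection $\nabla$ in \cite{LM2,MZ} are all covariant.

\begin{dfn}
An \emph{export} along $\E$ with lift $\Sigma$ is a twisted spectral triple $(\B,\HH_R,D';\sigma)$ in which $D'$ is covariant for $\Sigma$.
\end{dfn}

Covariant operators are easily written down. For $w=\sum_i\zeta_i\otimes\eta_i^*\in\E\otimes_\C\E^*$ put
\begin{equation}\label{eq:w}
w^*=\sum\nolimits_i\eta_i\otimes\zeta_i^*,\qquad \Sigma_w\xi=\sum\nolimits_i\zeta_i\,\rho(\eta_i^*\xi),\qquad D_w=\sum\nolimits_i\zeta_iD\eta_i^* .
\end{equation}
By \eqref{eq:adj}, $\Sigma_{w^*}=\Sigma_w^\dagger$. Every $\rho$-linear $\Sigma$ equals $\Sigma_w$ for $w=\sum_j\Sigma(x_j)\otimes y_j^*$. The identity
\begin{equation}
D_w\,\xi=\Sigma_w(\xi)D+\sum\nolimits_i\zeta_i\,\delta(\eta_i^*\xi)
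\end{equation}
shows that $D_w$ is covariant for $\Sigma_w$. When $\Sigma_w$ is a lift, $D_w$ is the operator attached to the connection $\nabla\xi=\sum_i\Sigma_w^{-1}(\zeta_i)\otimes\delta(\eta_i^*\xi)$.

The analytic part of the construction is contained in the next lemma, which we use twice.

\begin{lem}\label{lem:sa}
Let $\mathcal T$ be a set of bounded operators from $\HH$ to a Hilbert space $\HH'$. Assume that $T^*T'$ preserves $\Dom D$ for all $T,T'\in\mathcal T$, and that $1=\sum_jT_jT_j'^*$ is a finite sum with $T_j,T_j'\in\mathcal T$. Let $X$ be an operator with domain $\mathcal D'=\operatorname{span}\mathcal T\Dom D$.
\begin{enumerate}
\item If $XT$ is bounded for every $T\in\mathcal T$, then $X$ is bounded.
\item Suppose that $X$ is symmetric, and that for each $T\in\mathcal T$ there is $T^\flat\in\mathcal T$ with $XT^\flat\equiv TD$. Then $X$ is self-adjoint, and $(X+i)^{-1}=\sum_jT_j(D+i)^{-1}R_j$ with $R_j$ bounded.
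\end{enumerate}
\end{lem}
\begin{proof}
The first claim follows from $X=\sum_j(XT_j)T_j'^*$. For the second, let $\Psi\in\Dom X^*$ and $T\in\mathcal T$. The functional $\psi\mapsto\ip{\Psi}{XT^\flat\psi}$ is bounded on $\Dom D$, hence so is $\psi\mapsto\ip{T^*\Psi}{D\psi}$. Therefore $T^*\Psi\in\Dom D$, and $\Psi=\sum_jT_jT_j'^*\Psi$ lies in $\mathcal D'$. So $X$ is self-adjoint. The operators $R_j=(D+i)T_j'^*(X+i)^{-1}$ are closed and everywhere defined, hence bounded.
\end{proof}

\begin{prop}\label{prop:right}
Let $\Sigma=\Sigma_w$ be a lift with defect $z$. An export with lift $\Sigma$ exists if and only if
\begin{equation}
z\text{ is central}\quad\text{and}\quad (z-1)D_w\text{ is bounded}.
\end{equation}
The exports are then given by $D'=\frac12(D_w+D_{w^*})$ and its bounded self-adjoint perturbations. Their resolvent lies in every Schatten ideal that contains the resolvent of $D$, and $D'$ is odd for $1\otimes\Gamma$ if the triple is graded.

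In particular every hermitian lift gives an export. If $\A$ contains no non-zero compact operator, no other lift does.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:sa} to $\mathcal T=\E$. By its first part, two operators that are covariant for the same map differ by a bounded operator. Both $D_{w^*}$ and $zD_w$ are covariant for $\Sigma^\dagger=z\Sigma$, so
\begin{equation}\label{eq:zD}
D_{w^*}\equiv zD_w .
\end{equation}
Moreover $D_w$ and $D_{w^*}$ are formal adjoints of each other on $\mathcal D_R$.

Suppose that an export exists. Then $z$ is central by Lemma~\ref{lem:reg}. A bounded perturbation of $D_w$ is symmetric, so $D_w\equiv D_{w^*}$, and $(z-1)D_w$ is bounded by \eqref{eq:zD}.

Conversely, assume the two conditions. Then $\sigma$ is regular, and $D'\equiv D_w$ is symmetric and covariant. As $\Sigma$ is onto, Lemma~\ref{lem:sa} shows that $D'$ is self-adjoint and gives the claim on the resolvent. Each $b\in\B$ preserves $\mathcal D_R$, and
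\[
\big(D'b-\sigma(b)D'\big)\xi\equiv\Sigma(b\xi)D-\sigma(b)\Sigma(\xi)D=0 .
\]
So the twisted commutators are bounded. The claim on the grading is visible in \eqref{eq:w}.

Finally, if an export exists then $z-1=(z-1)(D'+i)(D'+i)^{-1}$ is compact. The elements $\eta^*(z-1)\xi$ of $\A$ are then compact. If they all vanish, $z=1$.
\end{proof}

\subsection{Export by a bimodule and the real structure}\label{sec:real}

Let the triple be real. As in \cite{LM2} we use the right action $\psi a=\hat a^*\psi$ to form
\[
\HH_{RL}=\E\otimes_\A\HH\otimes_\A\bar\E,
\]
where $\bar\E$ is the conjugate left module. Define $T_{\xi,\eta}\psi=\xi\otimes\psi\otimes\bar\eta$. Then
\begin{equation}\label{eq:T}
T_{\xi a,\eta b}=T_{\xi,\eta}\,a\hat b,\qquad T_{\xi,\eta}^*T_{\xi',\eta'}=(\xi^*\xi')\,\widehat{\eta^*\eta'},\qquad \sum\nolimits_{j,l}T_{x_j,x_l}T_{y_j,y_l}^*=1 .
\end{equation}
The representation of $\B$, the real structure and the grading are given by
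\begin{equation}
b\,T_{\xi,\eta}=T_{b\xi,\eta},\qquad J'T_{\xi,\eta}=T_{\eta,\xi}J,\qquad \Gamma'T_{\xi,\eta}=T_{\xi,\eta}\Gamma .
\end{equation}
By \eqref{eq:T}, $J'$ is antiunitary, and the representation is faithful because $\E$ is full. The signs $\epsilon,\epsilon''$ are unchanged. The operator $\hat b=J'bJ'^{-1}$ acts by $\hat b\,T_{\xi,\eta}=T_{\xi,b\eta}$, so it commutes with $\B$.

An operator $X$ on the span of the $T_{\xi,\eta}\Dom D$ is now called covariant for $\Sigma$ if
\begin{equation}
X\,T_{\xi,\eta}\equiv T_{\Sigma\xi,\Sigma\eta}\,D\qquad\forall\xi,\eta\in\E .
\end{equation}
A \emph{real export} with lift $\Sigma$ is a real twisted spectral triple $(\B,\HH_{RL},D';\sigma),J'$ with the signs of the original one, in which $D'$ is covariant for $\Sigma$. For $w$ as in \eqref{eq:w} we put
\begin{equation}\label{eq:DRL}
\widetilde D_w=\sum\nolimits_{i,j}T_{\zeta_i,\zeta_j}\,D\,T_{\eta_i,\eta_j}^* .
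\end{equation}

\begin{prop}\label{prop:real}
Let $\Sigma=\Sigma_w$ be a lift with defect $z$. A real export with lift $\Sigma$ exists if and only if
\begin{equation}
z\text{ is central}\quad\text{and}\quad(z\hat z-1)\widetilde D_w\text{ is bounded}.
\end{equation}
One is then given by $D'=\frac12(\widetilde D_w+\widetilde D_{w^*})$. It is graded if the original triple is, and it satisfies the first-order condition if the original triple does.

In particular every lift with $z$ central and $z\hat z=1$ gives a real export. If the algebra generated by $\A$ and $\hat\A$ contains no non-zero compact operator, no other lift does.
\end{prop}
\begin{proof}
Put $a_i=\eta_i^*\xi$, $b_j=\eta_j^*\eta$ and $\hat\delta(b)=D\hat b-\widehat{\rho(b)}D=\epsilon'J\delta(b)J^{-1}$. By \eqref{eq:T},
\begin{equation}\label{eq:expand}
\widetilde D_wT_{\xi,\eta}=T_{\Sigma\xi,\Sigma\eta}D+\sum\nolimits_jT_{\Sigma\xi,\zeta_j}\,\hat\delta(b_j)+\sum\nolimits_{i,j}T_{\zeta_i,\zeta_j}\,\delta(a_i)\hat b_j .
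\end{equation}
So $\widetilde D_w$ is covariant for $\Sigma$. Likewise its formal adjoint $\widetilde D_{w^*}$ is covariant for $z\Sigma$, and so is $z\hat z\widetilde D_w$. We apply Lemma~\ref{lem:sa} to $\mathcal T=\{T_{\xi,\eta}\}$ and get $\widetilde D_{w^*}\equiv z\hat z\widetilde D_w$. The proof of Proposition~\ref{prop:right} now applies with $z\hat z$ in place of $z$ in \eqref{eq:zD}. It gives the necessity of the conditions, the fact that $(\B,\HH_{RL},D';\sigma)$ is a twisted spectral triple when they hold, and the last assertion.

Conjugating \eqref{eq:DRL} by $J'$ exchanges $i$ and $j$ and multiplies $D$ by $\epsilon'$. Hence $J'D'=\epsilon'D'J'$. It is also clear that $D'$ anticommutes with $\Gamma'$.

Assume \eqref{eq:first}. The last sum in \eqref{eq:expand} becomes $\sum_iT_{\zeta_i,\Sigma\eta}\,\delta(a_i)$, so that for $b\in\B$
\[
[\widetilde D_w,b]_\sigma\,T_{\xi,\eta}=\sum\nolimits_i\Big(T_{\zeta_i,\Sigma\eta}\,\delta(\eta_i^*b\xi)-T_{\sigma(b)\zeta_i,\Sigma\eta}\,\delta(\eta_i^*\xi)\Big).
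\]
Replacing $\eta$ by $c\eta$, with $c\in\B$, multiplies the right side on the left by $\widehat{\sigma(c)}$. This is the first-order condition for $\widetilde D_w$. The same computation applies to $\widetilde D_{w^*}$, because $\Sigma^\dagger=z\Sigma$ also induces $\sigma$. So the condition holds for $D'$.
\end{proof}

For $\E=\A$ and $\Sigma=\rho$, and under \eqref{eq:first}, equation \eqref{eq:expand} reads $\widetilde D_w=D+\omega+\epsilon'J\omega J^{-1}$ with $\omega=\sum_i\zeta_i\delta(\eta_i^*)$. These are the twisted fluctuations of \cite{LM2}.

\subsection{Composition and gauge transformations}\label{sec:comp}

Covariance is insensitive to bounded perturbations. As in the untwisted theory of \cite{K2}, this is what makes the following statement possible.

\begin{prop}\label{prop:equiv}
Being unitarily equivalent to an export is an equivalence relation on twisted spectral triples. The same holds for real exports of real triples.
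\end{prop}
\begin{proof}
Reflexivity is the case $\E=\A$, $\Sigma=\rho$.

Let $(\B,\HH_R,D';\sigma)$ be an export with lift $\Sigma$. The space $\E^*$ is a full hermitian right $\B$-module with endomorphism algebra $\A$, and $\E^*\otimes_\B\HH_R=\HH$. Define $\Sigma'(\xi^*)=(\Sigma^{-1}\xi)^*$. Regularity of $\sigma$ and $\rho$ gives $\Sigma'(a\xi^*b)=\rho(a)\Sigma'(\xi^*)\sigma(b)$. So $\Sigma'$ is a lift of $\sigma$ that induces $\rho$. The adjoint of $D'\,\Sigma^{-1}(\xi)\equiv\xi D$ is $D\xi^*\equiv\Sigma'(\xi^*)D'$, and $\E^*\mathcal D_R$ spans $\Dom D$. This proves symmetry.

Let $D''$ be an export of $D'$ along a $\B$-module $\F$, with lift $\Sigma''$. Then $\Sigma''\otimes\Sigma$ is a well defined lift of $\rho$ to $\F\otimes_\B\E$. For $\chi\in\F$ and $\xi\in\E$ we have $D''\chi\xi\equiv\Sigma''(\chi)D'\xi\equiv\Sigma''(\chi)\Sigma(\xi)D$. This proves transitivity.

In the real case one uses the same modules and lifts, with the identifications $T_{\xi^*,\eta^*}=T_{\xi,\eta}^*$ and $T_{\chi\otimes\xi,\chi'\otimes\eta}=T_{\chi,\chi'}T_{\xi,\eta}$.
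\end{proof}

\begin{rem}
Take $\E=\A$ and $w=g\otimes g^*$ with $g\in\A$ invertible. Then $\Sigma_w=g\rho(g^*)\rho$ is a hermitian lift, and Proposition~\ref{prop:real} gives the real twisted spectral triple
\[
\big(\A,\ \HH,\ g\hat g\,D\,\hat g^*g^*;\ \Ad(g\rho(g^*))\circ\rho\big).
\]
For positive $g$ this is a conformal rescaling. For unitary $g$ it is a gauge transformation, and it never destroys self-adjointness. The loss of self-adjointness found in \cite[\S5]{LM2} comes from transforming the connection while keeping the lift fixed. The lift is unchanged exactly when $g\rho(g^*)=1$, which singles out the twisted unitaries of \cite{MNZ}.
\end{rem}

\section{Polar decomposition of the twist}\label{sec:polar}

To decide which modules have suitable lifts, we split $\rho$ into a phase and a modulus. Let $A$ be the norm closure of $\A$.

A \emph{flow} $\alpha$ on a $C^*$-algebra $A$ is a strongly continuous one-parameter group of $*$-automorphisms. We denote its generator by $\partial$. An element $a$ is \emph{entire} if $t\mapsto\alpha_t(a)$ extends to an entire function $s\mapsto\alpha_s(a)$. By the three lines theorem, $y\mapsto\log\|\alpha_{iy}(a)\|$ is then convex. The entire elements form a Fr\'echet $*$-algebra $A_\ent$ for the norms
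\[
\|a\|_m=\max_{j\in\Z,\,|j|\le m}\|\alpha_{ij}(a)\|,\qquad m\geq1 .
\]
The smoothing operators
\begin{equation}\label{eq:P}
P_N(a)=\int\varphi_N(t)\,\alpha_t(a)\,dt,\qquad\varphi_N(t)=N\pi^{-1/2}e^{-N^2t^2},
\end{equation}
are continuous from $A$ to $A_\ent$. As $N\to\infty$ they converge pointwise to the identity, both on $A$ and on $A_\ent$.

\begin{dfn}
The twist is \emph{polar} if $A$ carries a flow $\alpha$ and a $*$-automorphism $\beta$ commuting with it, such that $\beta^2=\id$, $\A$ is a dense subalgebra of $A_\ent$, and $\rho=\beta\alpha_{-i}$ on $\A$.
\end{dfn}

We then extend $\rho$ to $A_\ent$ by this formula. The density in $A_\ent$ is automatic if the closure $\bar\A$ of $\A$ in $A_\ent$ is invariant under the flow, for instance if $\A$ itself is. Indeed $P_N$ then maps $\A$ into $\bar\A$. By continuity it maps $A$ into $\bar\A$, and so $\bar\A=A_\ent$.

Let $\K$ be the ideal of compact operators. Let $D_0$ be the sum of $D$ and the projection onto its kernel, and write $D_0=F\Lambda$ with $\Lambda=|D_0|$.

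\begin{prop}\label{prop:polar}
The twist is polar in each of the following cases.
\begin{enumerate}
\item $\rho$ is bounded for the operator norm. In this case $A_\ent=A$.
\item $A\cap\K=0$, and for each $a\in\A$ there are $C,r$ with $\|\rho^j(a)\|\le Ce^{r|j|}$ for all $j\in\Z$. In this case $FaF-\beta(a)\in\K$ for all $a\in A$.
\end{enumerate}
\end{prop}
\begin{proof}
1. By regularity $\rho^{-1}$ is bounded too, so $\rho$ extends to an automorphism of $A$. Gardner's theorem \cite{G} says that every automorphism of a $C^*$-algebra has the form $\Ad R$, with $R$ bounded and invertible, in a suitable faithful representation. Regularity means that $R^*$ also implements $\rho$, so $\rho^2=\Ad|R|^2$ on $A$. The map $\Ad|R|^2$ has spectrum in $(0,\infty)$. By Runge's theorem each $\alpha_s=\Ad|R|^{is}$ is a norm limit of polynomials in it. Hence $\alpha_s$ preserves $A$ and commutes with $\rho$ there. Then $\beta=\rho\alpha_i=\Ad(R|R|^{-1})$ is a $*$-automorphism, and $\beta^2=\rho^2\alpha_{2i}=\id$.

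2. Let $\gamma_t=\Ad\Lambda^{it}$, and let $C_\gamma$ be the $C^*$-algebra of bounded operators whose $\gamma$-orbit is norm continuous. It contains $\K$ and $F$. For $a\in\A$,
\begin{equation}\label{eq:Lambda}
b:=\Lambda a\Lambda^{-1}=FD_0aD_0^{-1}F\ \in\ F\rho(a)F+\K .
\end{equation}
Choose an orthonormal eigenbasis of $\Lambda$. The matrix elements of $\gamma_s(a)$ between eigenvectors with eigenvalues $\lambda,\mu$ are those of $a$ multiplied by $(\lambda/\mu)^{is}$. Apply the three lines theorem to finite submatrices, using \eqref{eq:Lambda} for $a$ and for $a^*$. It shows that $\gamma_s(a)$ is uniformly bounded on $|\operatorname{Im}s|\le1$, hence norm holomorphic in the interior. So $A\subset C_\gamma$, and $b\in C_\gamma$ by \eqref{eq:Lambda}. Comparing matrix elements gives $\gamma_{-i}(P_Na)=P_Nb$.

Let $q:C_\gamma\to Q=C_\gamma/\K$ be the quotient map. Let $\alpha$ and $\beta$ be induced on $Q$ by $\gamma$ and $\Ad F$. We have shown that $\alpha_{-i}P_Nq(a)=P_N\beta q(\rho a)$, and by iteration
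\[
\alpha_{-ij}P_Nq(a)=P_N\beta^jq(\rho^ja),\qquad j\in\Z .
\]
So $P_Nq(a)$ is a Cauchy sequence in $Q_\ent$. Therefore $q(a)$ is entire, and $q(\rho^ja)=(\beta\alpha_{-i})^jq(a)$.

It remains to see that $\alpha$ and $\beta$ preserve $q(A)$, which is a copy of $A$. Let $Q_r$ be the space of entire $x$ such that $e^{-r|y|}\|\alpha_{iy}(x)\|$ is bounded on $\R$. By convexity, such an $x$ satisfies $\|\alpha_s(x)\|\le e^{r|\operatorname{Im}s|}\|x\|$. So $Q_r$ is a Banach space, invariant under $\alpha$ and $\beta$, on which all the norms $\|\cdot\|_m$ are equivalent. By Cauchy's estimate $\partial$ is bounded on $Q_r$. Its spectrum is imaginary, because the $e^{t\partial}$ are isometries. Hence $(\beta\alpha_{-i})^2=e^{-2i\partial}$ has spectrum in $(0,\infty)$. By Runge's theorem, each $\alpha_s$ is a norm limit of polynomials in $\beta\alpha_{-i}$ on $Q_r$. So is $\beta=(\beta\alpha_{-i})\alpha_i$.

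The growth condition puts $q(a)$ in some $Q_r$. Thus $\alpha_s q(a)$ and $\beta q(a)$ are limits in $Q_\ent$ of elements of $q(\A)$. So $\alpha$ and $\beta$ restrict to $A$, and the closure of $\A$ in $A_\ent$ is invariant under the flow. As noted above, the twist is then polar.
\end{proof}

A twisted spectral triple carries the norms
\begin{equation}
\nu_m(a)=\max_{|j|\le m}\|\rho^j(a)\|+\max_{-m\le j<m}\|\delta(\rho^ja)\| .
\end{equation}
For a polar twist the first term is $\|a\|_m$. By \eqref{eq:delta} these norms are submultiplicative and $*$-invariant, and
\begin{equation}\label{eq:leib}
\nu_m(ab)\le\nu_m(a)\|b\|_m+\|a\|_m\nu_m(b).
\end{equation}
We call $\A$ \emph{complete} if it is complete for the family $(\nu_m)$.

A triple with polar twist can always be completed. Suppose that $a_k\to a$ in $A_\ent$ and that $\delta(a_k)$ converges in norm. Since $D$ is closed, $a$ preserves $\Dom D$ and $[D,a]_\rho=\lim\delta(a_k)$. So the completion of $\A$ is a subalgebra of $A_\ent$, and it defines a twisted spectral triple with the same $\HH,D,A,\alpha,\beta$. The grading, the real structure and the first-order condition persist by continuity.

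\section{Existence of lifts}\label{sec:exist}

We now turn the criteria of \S\ref{sec:export} into conditions on $C^*$-modules. Throughout this section we make the following assumption. Its second alternative avoids completing algebras of smooth functions.

\begin{asn}\label{asn}
The twist is polar. Either $\A$ is complete, or $\rho$ is bounded and all the $M_n(\A)$ are stable under holomorphic functional calculus.
\end{asn}

A hermitian module $\E$ extends to $\E_\ent=\E\otimes_\A A_\ent$ and to the Hilbert module $E=\E\otimes_\A A$, which we call its completion. The definitions of \S\ref{sec:lifts} apply to all three modules. A $\beta$-linear map $V$ of $E$ is \emph{unitary} if $V^\dagger=V^{-1}$. We say that $E$ is \emph{$\beta$-equivariant} if it carries a $\beta$-linear unitary with $V^2=1$.

\subsection{Lifting the flow}

The modulus of the twist lifts to every module, by parallel transport.

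\begin{lem}\label{lem:flow}
There is a group $(U_s)_{s\in\C}$ of $\alpha_s$-linear maps of $\E_\ent$, with entire orbits, such that
\begin{equation}\label{eq:U}
\ip{U_{\bar s}\eta}{U_s\xi}=\alpha_s\ip\eta\xi .
\end{equation}
In particular $U_{iy}^\dagger=U_{iy}$ for real $y$. If $k$ is an $A$-linear or a $\beta$-linear map of $E$, then $t\mapsto U_tkU_{-t}$ is norm continuous on $\R$. If this function extends to an entire one, then $k$ preserves $\E_\ent$.
\end{lem}
\begin{proof}
Put $\nabla\xi=\frac12\sum_j\big(x_j\,\partial\ip{y_j}\xi+y_j\,\partial\ip{x_j}\xi\big)$. By \eqref{eq:frame},
\[
\nabla(\xi a)=(\nabla\xi)a+\xi\,\partial a,\qquad\partial\ip\eta\xi=\ip{\nabla\eta}\xi+\ip\eta{\nabla\xi}.
\]
Write $\E=e\A^n$ with $e$ idempotent, and extend $\nabla$ by $(1-e)\partial$ on $(1-e)A_\ent^n$. The result commutes with $e$ and has the form $\partial+c$, with $c\in M_n(A_\ent)$.

The linear equation $\frac d{ds}u_s=u_s\alpha_s(c)$, $u_0=1$, has an entire solution with values in $GL_n(A)$. By uniqueness $\alpha_t(u_s)=u_t^{-1}u_{t+s}$ for real $t$. So $u_s$ is an entire element, and the identity holds for complex $t$. Hence $U_s=u_s\alpha_s$ is a group on $A_\ent^n$, with generator $\partial+c$. The derivatives of $U_{-t}eU_t$ and of $\alpha_{-t}\ip{U_t\eta}{U_t\xi}$ vanish. So $U_s$ preserves $\E_\ent$, and \eqref{eq:U} holds for real $s$, hence for all $s$.

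For real $t$, $U_t$ extends to an isometry of $E$. With $\theta=\id$ or $\theta=\beta$ we have
\[
U_tkU_{-t}\,\xi=\sum\nolimits_jU_t(kx_j)\,\theta\ip{U_ty_j}\xi,\qquad\alpha_t\ip{y_j}{k\xi}=\ip{U_ty_j}{(U_tkU_{-t})U_t\xi}.
\]
The first formula gives the continuity. The second shows that the coefficients of $k\xi$ are entire when $k$ is entire and $\xi\in\E_\ent$.
\end{proof}

In the type III case $\A$ need not be stable under holomorphic functional calculus. Nevertheless it has the same modules as $A$. To prove this we use the two lemmas of the appendix, which move an involution from $A$ to $A_\ent$ and from $A_\ent$ to $\A$.

\begin{prop}\label{prop:modules}
Completion is a bijection between the unitary classes of hermitian $\A$-modules and those of finite projective Hilbert $A$-modules. A module is full if and only if its completion is.
\end{prop}
\begin{proof}
Let $p_0\in M_n(A)$ be a projection. Apply Lemma~\ref{lem:A1}, then Lemma~\ref{lem:A2}, to $2p_0-1$, with the trivial grading. We get a projection $p\in M_n(\A)$ that is similar to $p_0$, hence unitarily equivalent to it. This proves surjectivity.

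A unitary between the completions of $\E$ and $\E'$ is the same as an odd self-adjoint unitary in the graded algebra $\End_A(E\oplus E')$. Lemma~\ref{lem:flow} gives this algebra a flow. By Lemma~\ref{lem:A1} there is an odd self-adjoint unitary that preserves $\E_\ent\oplus\E'_\ent$. By Lemma~\ref{lem:A2} there is one in $\End_\A(\E\oplus\E')$. This proves injectivity.

If $E$ is full, then $E^n\simeq A\oplus E'$ for some $n$ and some $E'$. By what precedes $\E^n\simeq\A\oplus\E'$, so $\E$ is full. The converse is clear.
\end{proof}

\subsection{The criterion}

Let $z\in\A$ be central, with $z\rho(z^*)=1$. The element $z'=\alpha_{i/2}(z)$ is central and invertible in $A_\ent$, and $z'\beta(z'^*)=1$. Write its polar decomposition as
\begin{equation}\label{eq:phase}
z'=\phi_z^*\,e^{2c},\qquad\phi_z\text{ unitary},\quad c=c^* .
\end{equation}
Then $\beta(\phi_z)=\phi_z$ and $\beta(c)=-c$. Since $4\partial c=(z'^*z')^{-1}\partial(z'^*z')$ is entire, so are $c$ and $\phi_z$. Note that $\phi_1=1$.

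\begin{prop}\label{prop:main}
Under Assumption~\ref{asn}, let $\E$ be a full hermitian module with completion $E$.
\begin{enumerate}
\item For $z$ as above, $\E$ has a lift with defect $z$ if and only if $E$ has a $\beta$-linear unitary $V$ with $V^2=\phi_z$.
\item The triple has an export along $\E$ if and only if $E$ is $\beta$-equivariant. The lift can then be chosen hermitian, and if the triple is real it also has a real export along $\E$.
\item Let the triple be real, and let the algebra generated by $\A$ and $\hat\A$ contain no non-zero compact operator. There is a real export along $\E$ if and only if $E$ has a $\beta$-linear unitary with $V^2=\phi_z$, for some central $z\in\A$ such that $z\rho(z^*)=z\hat z=1$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $\Sigma$ be a lift with defect $z$, extended to $\E_\ent$. The map
\begin{equation}\label{eq:h}
h=e^c\,U_{i/2}\,\Sigma\,U_{i/2}
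\end{equation}
is $\beta$-linear and bijective, so it extends to $E$. By Lemma~\ref{lem:flow} and \eqref{eq:phase},
\[
h^\dagger=z'\,U_{i/2}\Sigma U_{i/2}\,e^c=z'e^{-2c}h=\phi_z^*h .
\]
So $h$ commutes with the positive invertible element $h^\dagger h=\phi_z^*h^2$ of $B=\End_A(E)$. Then $V=h(h^\dagger h)^{-1/2}$ is unitary, and $V^2=\phi_z$.

Conversely, let $V$ be given. We first build a lift on $\E_\ent$. The formal sums $b+k$, with $b\in B$ and $k$ a $\beta$-linear map of $E$, form a $\Z_2$-graded algebra $C$ with involution $\dagger$. It is a $C^*$-algebra, as one sees from the embedding
\[
b+k\longmapsto\begin{pmatrix}b&kV^{-1}\\Vk&VbV^{-1}\end{pmatrix}\in M_2(B).
\]
By Lemma~\ref{lem:flow}, $\Ad U_t$ is a flow on $C$. The element $V$ is an odd unitary whose square is central and entire. By Lemma~\ref{lem:A1} we may assume that $V$ is entire. Then $V$ and $V^\dagger$ preserve $\E_\ent$. Inverting \eqref{eq:h}, we put
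\[
\Sigma_\ent=U_{-i/2}\,e^{-c}\,V\,U_{-i/2}.
\]
This is a $\rho$-linear bijection of $\E_\ent$. From $(e^{-c}V)^\dagger=z'e^{-c}V$ we get $\Sigma_\ent^\dagger=z\Sigma_\ent$.

We now descend to $\A$. By regularity $a^+:=\rho(a)^*$ is an involution of $\A$ and of $A_\ent$, and it extends to matrices. Write $\E=e\A^n$. The formula $\ip{\Sigma\eta}\xi=\eta^+k\,\xi$ is a bijection between $\rho$-linear maps $\Sigma$ and matrices $k\in e^+M_n(\A)e$. The map $\Sigma$ is bijective if and only if $k$ has an inverse $l\in eM_n(\A)e^+$. By \eqref{eq:adj}, $\Sigma^\dagger=z\Sigma$ if and only if $k^+=z^*k$. The same statements hold over $A_\ent$.

Grade the corner of $M_{2n}(\A)$ cut out by $\diag(e,e^+)$ into its diagonal and off-diagonal parts. Since $z^*(z^*)^+=1$, the formula
\[
\tau\begin{pmatrix}a&l\\k&d\end{pmatrix}=\begin{pmatrix}d^+&z^*l^+\\(z^*)^{-1}k^+&a^+\end{pmatrix}
\]
defines an involution of this corner. The lifts with defect $z$ correspond exactly to the odd elements $v$ with $\tau(v)=v$ and $v^2=\diag(e,e^+)$. We have found one over $A_\ent$, and Lemma~\ref{lem:A2} gives one over $\A$.

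2. If $E$ is equivariant, part 1 gives a hermitian lift, and Propositions~\ref{prop:right} and~\ref{prop:real} apply.

Conversely, suppose that there is an export. By Proposition~\ref{prop:right} and its proof, the defect $z$ is central and $z-1$ is compact on $\HH_R$. So $z$ has countable spectrum, and it is a norm limit of linear combinations of central projections. A flow fixes every central projection, hence $z'=z$. Therefore $\phi_z$ has countable spectrum, and it has a square root $\phi_z^{1/2}$ which is a continuous function of $\phi_z$. This square root is central and fixed by $\beta$. With $V$ as in part 1, the unitary $\phi_z^{-1/2}V$ has square $1$.

3. This follows from part 1, Lemma~\ref{lem:reg} and Proposition~\ref{prop:real}. Note that for central $z$ the equation $z\hat z=1$ holds on $\HH_{RL}$ if and only if it holds on $\HH$, by \eqref{eq:T}.
\end{proof}

When $\beta=\id$ one can take $V=1$, so every full hermitian module gives an export. This leads to a statement in which $\alpha$ and $\beta$ no longer appear.

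\begin{cor}\label{cor:all}
Let $(\A,\HH,D;\rho)$ be any twisted spectral triple such that $A\cap\K=0$, the norms $\|\rho^j(a)\|$ grow at most exponentially in $|j|$, and $[F,a]$ is compact, for all $a\in\A$. Then the completed triple has an export along every full hermitian module. Consequently every unital $C^*$-algebra Morita equivalent to $A$ has a dense subalgebra that carries an export. If the triple is real, the same holds for real exports.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:polar} the twist is polar, and $a-\beta(a)\in A\cap\K$, so $\beta=\id$. The completed triple satisfies Assumption~\ref{asn}. A Morita equivalence of unital $C^*$-algebras is given by a full finite projective Hilbert module. Apply Propositions~\ref{prop:modules} and~\ref{prop:main}.
\end{proof}

The commutators $[F,a]$ are compact as soon as the triple is Lipschitz regular, that is, as soon as $[|D|,a]_\rho$ is bounded for all $a$ \cite{CM,GMR}.

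\section{Examples}\label{sec:ex}

\subsection{Twists of a manifold}

Let $\M$ be a closed spin manifold with Dirac operator $\ds$. In this subsection $\rho=\beta$, the flow is trivial, and the second alternative of Assumption~\ref{asn} holds.

\emph{The minimal twist.} In \cite{LM1} the dimension is even, $\A=C^\infty(\M)\otimes\C^2$, and $\rho$ is the flip. A module is a pair of vector bundles. A lift is an isomorphism from each bundle to the other, and a unitary isomorphism together with its inverse is a hermitian lift. So an export, real or not, exists if and only if the two bundles are isomorphic.

Next let $\iota$ be an isometric involution of $\M$. Suppose that it is implemented on spinors by a self-adjoint unitary $R$ commuting with $\ds$. Then $\A=C^\infty(\M)$, $D=R\ds$ and $\rho=\iota^*$ define a twisted spectral triple, with $\delta(f)=R[\ds,f]$. By Proposition~\ref{prop:main}, it is exported along a vector bundle if and only if the bundle is $\iota$-equivariant.

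\emph{The torus.} Take $\M=\R^2/\Z^2$ with the trivial spin structure, and let $\iota$ and $R$ be the translation by $(\frac12,0)$. The triple is real, with $\hat f=\bar f$, and it satisfies the first-order condition. Since $\iota$ is isotopic to the identity, every bundle has a lift, as assumed in \cite{LM2}. The equivariant bundles are the pull-backs from the torus $\M/\iota$, that is, the bundles of even degree.
\begin{itemize}
\item A line bundle of degree one gives no export. It does give a real export, because the defect of a unitary lift is a function of modulus one. So the criteria of Propositions~\ref{prop:right} and~\ref{prop:real} are different.
\item A bundle $\mathcal V$ of rank two and degree one gives neither. Suppose that it had a $\beta$-linear unitary with central square. Conjugation by it would make the real bundle $\mathfrak{su}(\mathcal V)$ equivariant, hence a pull-back from $\M/\iota$. Its second Stiefel--Whitney class would vanish, as the quotient map has degree two. But this class is $c_1(\mathcal V)$ modulo $2$.
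\end{itemize}

\emph{The sphere.} Take for $\iota$ the rotation of $S^2=\C P^1$ by $\pi$, and for $R$ its spin lift multiplied by $i$. The tautological line bundle is equivariant, so it gives an export. It is not defined by a projection with $[D,p]_\rho=0$, since such a projection is constant. Nor is it defined by a projection with $\rho(p)=p$. Such a projection factors through the degree two map $S^2\to S^2/\iota$, so its bundle has even degree. This export is therefore not covered by \cite{LM2,MZ}.

\subsection{A type III example}

Let $G$ be a cocompact Fuchsian group, acting on the circle. Following \cite{CM}, represent the algebraic crossed product $\A=C^\infty(S^1)\rtimes G$ on $L^2(S^1)$, and put
\[
D=-i\tfrac d{dx},\qquad u_g\psi=k_g^{1/2}\,\psi\circ g^{-1},\qquad\rho(fu_g)=k_g\,fu_g,\qquad k_g=|(g^{-1})'| .
\]
This triple is Lipschitz regular, and $\|\rho^j(fu_g)\|=\|k_g^jf\|_\infty$ grows at most exponentially. The algebra $A$ is simple, unital and infinite dimensional \cite{AD}, so $A\cap\K=0$. By Corollary~\ref{cor:all}, the completed triple is exported along every Morita equivalence.

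For hyperbolic $g$, the operator $\rho(u_g)$ has spectral radius greater than $1$, although $u_g$ is unitary. So $\rho$ does not extend to an automorphism of any algebra of operators that is stable under holomorphic functional calculus. The existence result of \cite{PW2} is thus not available here.

\subsection{A twist of fast growth}

We show that the growth condition in Corollary~\ref{cor:all} cannot be dropped. On $\HH=\ell^2(\N)\otimes\ell^2(\N)\otimes\C^2$, let $D$ be the multiplication by $\exp(n_1+n_2)$. Let the $2\times2$ matrices over the Toeplitz algebra act on the first and third factors. No non-zero element acts compactly, and $\gamma_t=\Ad D^{it}$ is a flow on this algebra.

Put $\rho=\gamma_{-i}$. An entire element $a$ satisfies $Da=\rho(a)D$. Its symbol extends to a holomorphic function $f_a:\C\setminus\{0\}\to M_2(\C)$, and $f_{\rho^j(a)}(1)=f_a(\exp j)$. Let $\A$ be the $*$-algebra of entire elements $a$ such that $f_a(\exp j)$ is diagonal for all $j\in\Z$. Then $(\A,\HH,D;\rho)$ is a twisted spectral triple with $\A$ complete, $A\cap\K=0$ and $F=1$.

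By Weierstrass interpolation and averaging, there is a holomorphic function $\vartheta$ on $\C\setminus\{0\}$ such that
\[
\vartheta(1/\bar\lambda)=\overline{\vartheta(\lambda)},\qquad\vartheta(1)=0,\qquad\vartheta(\exp j)=\pi/2\quad(j\neq0).
\]
Its Toeplitz operator $T_\vartheta$ is self-adjoint and entire. With $e_{kl}$ the matrix units, put $u=\exp\big(T_\vartheta\otimes(e_{21}-e_{12})\big)$ and $p=ue_{11}u^*$. Then $f_p(1)=e_{11}$, and $f_p(\exp j)=e_{22}$ for $j\ne0$. So $p$ is a projection in $\A$.

A lift on the full module $p\A\oplus\A$ would make it isomorphic to $\rho(p)\A\oplus\A$. But these two modules have ranks $2$ and $1$ at the character $a\mapsto f_a(1)_{11}$ of $\A$. So there is no lift, and no export.

\appendix

\section{Two approximation lemmas}

\subsection{From the $C^*$-algebra to entire elements}

The first lemma is a variant of Kishimoto's result that every cocycle of a flow is cohomologous to an entire one \cite{Ki}. We give a direct proof.

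\begin{lem}\label{lem:A1}
Let $C$ be a unital $\Z_2$-graded $C^*$-algebra, with a flow $\gamma$ that preserves the grading. Let $v\in C$ be a homogeneous unitary whose square $\phi$ is central and entire. Then $v$ is a norm limit of entire unitaries with the same degree and the same square.
\end{lem}
\begin{proof}
Let $\partial$ be the generator. Approximate $v$ by an element $y_0\in\Dom\partial$ of the same degree. Replacing it by $\frac12(y_0+\phi y_0^*)$, we may assume that $y_0=\phi y_0^*$. Then $y_0(y_0^*y_0)^{-1/2}$ is a unitary in $\Dom\partial$, close to $v$, with square $\phi$. So we may assume that $v\in\Dom\partial$.

The element $x=\frac12v^*\partial v$ is even and skew-adjoint. Differentiating $v^2=\phi$ gives
\begin{equation}\label{eq:flat}
\partial v+[x,v]=\kappa v,\qquad\kappa=\tfrac12\phi^*\partial\phi,
\end{equation}
and $\kappa$ is central and entire. We look for a gauge transformation that makes $x$ entire.

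With $P_N$ and $\varphi_N$ as in \eqref{eq:P}, put $G_Nr=-\int\varphi_N(t)\int_0^t\gamma_{t'}(r)\,dt'\,dt$. Then
\[
\|P_N\|\le1,\qquad\|G_N\|\le1/N,\qquad\partial G_Nr=r-P_Nr .
\]
On the real Banach space of even skew-adjoint elements, define
\[
\Phi(r)=(1+c)\,x\,(1-c)+[c,y]+cyc,\qquad\text{where }c=\tfrac12G_Nr,\quad y=P_Nr .
\]
Every term of $\Phi(r)-x$ contains a factor $c$. So for large $N$ the map $\Phi$ is a contraction of the ball of radius $\|x\|+1$. At its fixed point we have $2\partial c+y=\Phi(r)$, that is,
\[
2\partial c=(1+c)\,x\,(1-c)-(1-c)\,y\,(1+c).
\]
For the even unitary $u=(1+c)(1-c)^{-1}$, this equation says that $\partial u=ux-yu$. By \eqref{eq:flat}, $v'=uvu^*$ then satisfies $\partial v'=\kappa v'-[y,v']$.

Since $y$ and $\kappa$ are entire, $t\mapsto\gamma_t(v')$ solves a linear differential equation with entire coefficients. So $v'$ is entire. Finally $u\to1$ as $N\to\infty$.
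\end{proof}

\subsection{From entire elements to the algebra}

The second lemma is a Mittag-Leffler argument of a classical kind. The norms $\|\cdot\|_m$ and $\nu_m$ are defined on matrices by letting these act on $\HH^n$.

\begin{lem}\label{lem:A2}
Under Assumption~\ref{asn}, let $e\in M_n(\A)$ be an idempotent. Put $\RR=eM_n(\A)e$ and $\RR_\ent=eM_n(A_\ent)e$, and write $1$ for their unit. Suppose that $\RR_\ent$ has a $\Z_2$-grading and an even involution $\tau$, both continuous, and that they restrict to $\RR$ and are continuous there for the norms $\nu_m$.

Let $v\in\RR_\ent$ be homogeneous, with $\tau(v)=v$ and $v^2=1$. Then $\RR$ contains an element of the same degree with the same two properties, which is similar to $v$ in $eM_n(A)e$.
\end{lem}
\begin{proof}
Call an element \emph{symmetric} if it is fixed by $\tau$ and has the degree of $v$. Call it \emph{skew} if it is even and $\tau(x)=-x$. By density and averaging, $v$ is a limit in $\RR_\ent$ of symmetric elements $y\in\RR$. Recall also that two elements of square $1$ are similar if their product is at distance less than $1$ from $1$.

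In the second alternative of Assumption~\ref{asn}, the element $y(y^2)^{-1/2}$ lies in $\RR$ and solves the problem, for $y$ close to $v$.

Suppose now that $\A$ is complete. Replace $\|\cdot\|_m$ and $\nu_m$ by their maxima over the group generated by $\tau$ and the grading automorphism. This changes neither the topologies, nor submultiplicativity, nor \eqref{eq:leib}. Let $\RR_m$ be the Banach algebra obtained by completing $\RR$ for $\nu_m$, so that $\RR=\varprojlim\RR_m$. By \eqref{eq:leib},
\[
\nu_m(x^k)\le k\,\nu_m(x)\|x\|_m^{k-1}.
\]
So a power series of radius $1$ converges in $\RR_m$ at every $x$ with $\|x\|_m<1$.

In particular $v_m=y(y^2)^{-1/2}$ is defined in $\RR_m$ when $\|y-v\|_m$ is small. It is symmetric, has square $1$, and is as close to $v$ in $\|\cdot\|_m$ as we wish. We choose these elements so that $\|v_mv-1\|<1$ and $\|v_mv_{m+1}-1\|_m<1$ for all $m$. Put
\[
x_m=\tfrac12\log(v_mv_{m+1})\in\RR_m .
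\]
Both $\tau$ and conjugation by $v_{m+1}$ send $v_mv_{m+1}$ to its inverse. So $x_m$ is skew and anticommutes with $v_{m+1}$. Hence
\[
\exp(x_m)\,v_{m+1}\exp(-x_m)=\exp(2x_m)\,v_{m+1}=v_m\qquad\text{in }\RR_m .
\]

Define $g_1=1$ and $g_{m+1}=g_m\exp(x_m')\in\RR$, where $x_m'\in\RR$ is skew and close to $x_m$ in $\RR_m$. The elements $v_m'=g_mv_mg_m^{-1}$ are symmetric and have square $1$. By the last equation we can choose $x'_m$, inductively, so that $\nu_m(v'_{m+1}-v'_m)<2^{-m}$.

The sequence $(v'_k)_{k\geq m}$ then converges in $\RR_m$, for each $m$. The limits are compatible, and define a symmetric element of $\RR$ with square $1$. In $eM_n(A)e$ this element is similar to $v'_k$ for large $k$, hence to $v_k$ and to $v$.
\end{proof}

\end{document}
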